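\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[textwidth=6.1in,textheight=8.9in,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\title{The dual Steenrod algebra for cyclic and dihedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
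We compute $H\underline\Z\wedge H\underline\Z$ as an $H\underline\Z$-module for every finite cyclic group. We compute the dual Steenrod algebra $H\underline\F_p\wedge H\underline\F_p$ as an $H\underline\F_p$-module for every cyclic or dihedral group and every prime $p$. In each case the answer is given by a wedge of explicit finite complexes. For cyclic $p$-groups we also give the product, the coproduct and the right unit, exactly in the positive cone and modulo a square-zero ideal in all $RO$-degrees. For these groups and odd $p$, we find all degrees in which a reduced power lifts to a stable equivariant operation.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stable operations in mod $p$ cohomology are governed by the dual Steenrod algebra $A=\pi_*(H\F_p\wedge H\F_p)$. Milnor \cite{Milnor} showed that it has a basis of monomials in classes $\xi_i$ of degree $2p^i-2$ and $\tau_i$ of degree $2p^i-1$, and he computed its coproduct. This calculation is the input for the Adams spectral sequence.

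For a finite group $G$, let $H=H\underline\Z$ and $H_p=H\underline\F_p$ be the genuine $G$-spectra representing Bredon cohomology with constant coefficients. Zhang \cite{Zhang} recently computed the $RO$-graded Tambara functor of $H$ for all cyclic groups. Once the coefficients are known, the next problem is to find the operations, or dually the modules $H\wedge H$ and $H_p\wedge H_p$. For example, the maps between consecutive slices in the towers of Hill--Hopkins--Ravenel \cite{HHR} are such operations for $G=C_{2^n}$. To our knowledge, explicit decompositions of these modules were available only for groups of prime order. We give them for all cyclic groups, and modulo $p$ for all dihedral groups.

Let $\T\subset O(2)$ be the circle group. Fix a prime $p$, with valuation $v$. Let $\lambda_j$ be the $O(2)$-representation $\mathbb C$ on which $z\in\T$ acts by $z^{p^j}$ and a fixed reflection $\kappa$ acts by conjugation. The $p$th power map $S^{\lambda_j}\to S^{\lambda_{j+1}}$ gives a stable map
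\[
 \theta_j\colon S^{\lambda_j-\lambda_{j+1}}\longrightarrow S^0,
\]
with cofiber $C\theta_j$. For $i,r\ge1$, and for a finitely supported sequence $R=(r_1,r_2,\dots)$ of nonnegative integers, put
\[
 V_{i,r}=\sum_{r<a\le rp^i}\lambda_{v(a)},\qquad
 X_{p,R}=\bigwedge_{r_i>0}\bigl(S^{V_{i,r_i}}\wedge C\theta_{v(r_i)}\bigr).
\]

\begin{theorem}[Cyclic groups]\label{thm:cyclic}
For every finite $G\subset\T$, there is an equivalence of $G$-equivariant $H$-modules
\[
 H\wedge H\simeq H\vee\bigvee_p\bigvee_{R\ne0}H\wedge X_{p,R}.
\]
Consequently, for every prime $p$,
\begin{equation}\label{eq:modp}
 H_p\wedge H_p\simeq H_p\wedge(S^0\vee S^1)\wedge\bigvee_RX_{p,R}.
\end{equation}
\end{theorem}

The bottom cell of $X_{p,R}$ carries the Milnor monomial $\xi^R$. Corollary~\ref{cor:wedge} splits each $H_p\wedge X_{p,R}$ into pieces with two underlying cells. It also shows that $H_2\wedge H_2$ is not free for $C_4$, although it is free for $C_2$.

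For dihedral groups we need a second family of complexes. Let $D_r=\langle C_{2r},\kappa\rangle$, and let $\sigma$ be the sign representation of $\langle\kappa\rangle$. For $i\ge0$, $r\ge1$ and a finitely supported sequence $R=(r_0,r_1,\dots)$, put
\[
 W_{i,r}=\Ind_{\langle\kappa\rangle}^{D_r}\bigl(2^i+(2^i-1)\sigma\bigr),\qquad
 Y_{i,r}=O(2)_+\wedge_{D_r}S^{W_{i,r}},\qquad
 Y_R=\bigwedge_{r_i>0}Y_{i,r_i}.
\]

\begin{theorem}[Dihedral groups]\label{thm:dihedral}
Let $G\subset O(2)$ be finite. Theorem~\ref{thm:cyclic} holds for $G$ after inverting $2$, so \eqref{eq:modp} holds for odd $p$. At the prime $2$ there is an equivalence of $H_2$-modules
\[
 H_2\wedge H_2\simeq H_2\wedge(S^0\vee S^1)\wedge\bigvee_RY_R.
\]
\end{theorem}

Write $d_k(V)=\dim V^{C_{p^k}}$. For $R=(r_1,r_2,\dots)\ne0$, put
\[
 j(R)=\min_{r_i>0}v(r_i),\qquad V_R=\sum_{r_i>0}V_{i,r_i},\qquad
 V'_R=V_R+\lambda_{j(R)}-\lambda_{j(R)+1}.
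\]

\begin{theorem}[Products and operations]\label{thm:operations}
Let $G=C_{p^n}$, $n\ge1$.
\begin{enumerate}
\item The product, coproduct and right unit of $\pi_\star^G(H_p\wedge H_p)$ are given by Theorem~\ref{thm:arrays} and Proposition~\ref{prop:structure}, modulo a square-zero ideal. This ideal vanishes in the positive cone.
\item Let $p$ be odd, $R\ne0$ and $\ell=\min(n,j(R)+1)$. The Milnor operation $P^R$ underlies a $G$-map $H_p\to\Sigma^VH_p$ if and only if $\dim V=\dim V'_R$ and, in the lexicographic order,
\[
 (d_1(V),\dots,d_\ell(V))\le(d_1(V'_R),\dots,d_\ell(V'_R)).
\]
\end{enumerate}
\end{theorem}

In particular, $P^r$ lifts to an operation of degree $\sum_{r\le a<pr}\lambda_{v(a)}$.

We construct the generators for the circle group, which treats all cyclic groups at once. Inflation along $z\mapsto z^p$ turns a generator for $C\theta_j$ into a class for $C\theta_{j+1}$. This class has the required fixed-point dimensions, but its underlying dimension is too small. We add a transfer from $C_p$ so that it becomes divisible by a high power of the Euler class. Finding the transfer is a problem about power series, which we solve by explicit formulas.

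The first calculation is due to Hu--Kriz \cite{HK}, for $G=C_2$. Sankar--Wilson \cite{SW} split $H\wedge H$ and $H_p\wedge H_p$ for $G=C_p$, and found the summands $C\theta_0$. Theorem~\ref{thm:cyclic} extends their formula. The idea of detecting an equivalence by its underlying map and a dimension count also comes from their paper. Hu--Kriz--Somberg--Zou \cite{HKSZ} computed the multiplicative structure for $C_p$. Caruso \cite{Caruso} showed that the reduced powers do not lift to $C_p$-operations of integer degree.

For larger groups, Sankar \cite{Sankar} expressed $H_p\wedge H_p$ through Steinberg summands of equivariant classifying spaces. The Thom spectrum theorems of Hahn--Wilson \cite{HW} and Levy \cite{Levy} relate it to the Bredon homology of an equivariant loop space. For $G=C_{2^n}$, Hill--Hopkins \cite{HH} computed the dual Steenrod algebra relative to the norm of Real bordism, and obtained a spectral sequence for $\pi_\star(H_2\wedge H)$. Corollary~\ref{cor:wedge} identifies the spectrum $H_2\wedge H$ itself.

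Section~\ref{sec:found} gives a criterion for equivalences. Section~\ref{sec:exp} introduces expansions. Section~\ref{sec:cyclic} treats cyclic groups and Section~\ref{sec:dihedral} treats dihedral groups. Section~\ref{sec:products} uses Zhang's Tate compression diagram to compute products and operations.

We write $\Phi^K$ for geometric fixed points and $\Phi^k=\Phi^{C_{p^k}}$. The regular representation of $K$ is $\rho_K$. Euler and orientation classes are $a_V\in\pi_{-V}$ and $u_V\in\pi_{\dim V-V}$. In a smash product, orientation classes always come from the left factor. Power series rings are graded, and $P(X)$ is the Poincar\'e series of $H_*(X;\F_p)$ in the variable $z$.

\section{Foundations}\label{sec:found}

In this section, we reduce the splitting theorems to two tasks: constructing an underlying equivalence, and comparing Poincar\'e series.

\subsection{Cohomologicality}

We regard $H$ and $H_p$ as global ring spectra \cite{Schwede}. Thus they are defined for all compact Lie groups, compatibly with restriction. A surjection $\alpha$ of groups gives an inflation map $\alpha^*H\to H$ which is the identity on underlying spectra, and likewise for $H_p$. Classes inflated from the trivial group are called \emph{constant}.

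A spectrum with Borel action and with homotopy concentrated in degree $0$ is canonically determined by the module $\pi_0$. In particular, the Borel spectra underlying $H$ and $H_p$ are $H\Z$ and $H\F_p$ with trivial action.

\begin{lemma}\label{lem:sylow}
Let $G$ be finite. A map of $p$-local $H$-modules is an equivalence if its restriction to a Sylow $p$-subgroup is an equivalence.
\end{lemma}
\begin{proof}
On the homotopy of the cofiber we have $\tr_L^K\res_L^K=[K:L]$. Take $L$ to be a Sylow $p$-subgroup of $K$.
\end{proof}

For $G=C_{p^n}$, the module $H\wedge S^V$ depends only on $d_0(V),\dots,d_n(V)$ \cite[Section~2]{Zhang}. So we may assume that $V$ is an integral combination of $1$, the $\lambda_j$ and, if $p=2$, the sign representation $\sigma$.

\subsection{A criterion for equivalences}

Let $K\ne e$ be a finite $p$-group, $N$ its Frattini subgroup, and $\bar K=K/N$. Put
\[
 \Theta^KY=\Phi^KF(E\bar K_+,Y).
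\]
There is a natural map $\Phi^KY\to\Theta^KY$. The functor $\Theta^K$ takes $N$-equivalences to equivalences, and $\Theta^{C_p}Y=Y^{tC_p}$.

Let $t$ be the Euler class of $\lambda_0$ in Borel cohomology. Let $s\in H^1(BC_p;\F_p)$ have Bockstein $t$. We give $t$ and $s$ the homological degrees $-2$ and $-1$.

\begin{lemma}\label{lem:geometric}
The map $\pi_*\Phi^KE\to\pi_*\Theta^KE$ is injective in the following cases.
\begin{enumerate}
\item $K$ is cyclic and $E=H$ or $H_{(p)}$. The map is $\F_p[t^{-1}]\subset\F_p[t^{\pm1}]$.
\item $K$ is cyclic and $E=H_p$. The map is $\F_p[t^{-1}]\{1,st^{-1}\}\subset\F_p[t^{\pm1}]\{1,s\}$.
\item $K$ is a dihedral $2$-group of order at least $4$ and $E=H_2$. The source has Poincar\'e series $(1+z)/(1-z)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be the reduced regular representation of $\bar K$. Then $W^K=0$, and $W^L\ne0$ for every proper subgroup $L$. Hence $\Phi^KY=(S^{\infty W}\wedge Y)^K=\Phi^{\bar K}(Y^N)$. Since $E^N$ is the corresponding Eilenberg--Mac Lane spectrum for $\bar K$, we may replace $K$ by $\bar K$. Parts (i) and (ii) are then the standard calculation for $C_p$. For $\bar K=C_2\times C_2$, Holler--Kriz \cite{HoK} identify the map with the inclusion of
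\[
 \F_2[x_1,x_2,x_3]/(x_1x_2+x_1x_3+x_2x_3)
\]
in the localized group cohomology, where the $x_i$ are the inverses of the three nonzero linear forms. See also \cite{HS}.
\end{proof}

The next proposition is modeled on the criterion of \cite{SW} for $C_p$.

\begin{proposition}\label{prop:criterion}
Let $G\subset O(2)$ be a finite $p$-group. Let $E=H_p$, or let $G$ be cyclic and $E=H_{(p)}$. Let $X$ be a wedge of finite $G$-spectra.
\begin{enumerate}
\item For $e\ne K\le G$, the map $\pi_*\Phi^K(E\wedge X)\to\pi_*\Theta^K(E\wedge X)$ is injective.
\item Let $f\colon E\wedge X\to E\wedge E$ be a $G$-map and an underlying equivalence. If $P(\Phi^KX)=P(\Phi^KE)$ for all $e\ne K\le G$, then $f$ is an equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:geometric}, $\Phi^KE\to\Theta^KE$ is a map of $H\Z$-modules which is split injective on homotopy groups. It is therefore split injective. For finite $X$, the map in (i) is its smash product with $\Phi^KX$, so it is injective. In general, each class in $\pi_*\Phi^K(E\wedge X)$ comes from a finite subwedge, which is a retract of $X$. This proves (i).

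For (ii), we show by induction on $|K|$ that $\Phi^Kf$ is an equivalence. By induction $f$ is an $N$-equivalence, so $\Theta^Kf$ is an equivalence. By (i), $\pi_*\Phi^Kf$ is injective. The spectrum $\Phi^KE$ is a connective wedge of suspensions of $H\F_p$, of finite type. So the source and target of $\pi_*\Phi^Kf$ have the same finite dimension in each degree.
\end{proof}

\section{Expansion language}\label{sec:exp}

In this section, we record $\T$-equivariant classes by power series and find a large supply of series that occur.

\subsection{Milnor's formulas}

We have
\[
 \pi_*(H\F_p\wedge H\F_p)^{tC_p}=A((t))\{1,s\},
\]
where $s$ and $t$ come from the left factor. Here $s^2=0$ for odd $p$, and $s^2=t$ for $p=2$. By \cite{Milnor}, the corresponding classes from the right factor are
\begin{equation}\label{eq:milnor}
 t'=\sum_{i\ge0}\xi_it^{p^i},\qquad s'=s+\sum_{i\ge0}\tau_it^{p^i},\qquad \xi_0=1.
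\end{equation}
These formulas fix our signs. For $p=2$ they say that the $\tau_i$ are Milnor's polynomial generators and $\xi_i=\tau_{i-1}^2$.

The left and right Bocksteins $\beta_L,\beta_R$ are derivations. We have $\beta_Ls=t$ and $\beta_Rs'=t'$, and each kills the other three of the classes $s,t,s',t'$. By \eqref{eq:milnor}, both kill the $\xi_i$, and
\[
 \beta_L\tau_0=-1,\qquad \beta_L\tau_i=0\quad(i\ge1),\qquad \beta_R\tau_i=\xi_i.
\]
Put $\bar\tau_i=\tau_i-\tau_0\xi_i$ for $i\ge1$, so that $\beta_L\bar\tau_i=\xi_i$. For every $p$, the ring
\[
 \bar A=\pi_*(H\F_p\wedge H\Z)=\ker\beta_R
\]
has a basis of monomials in the $\xi_i$ and $\bar\tau_i$ in which each $\bar\tau_i$ occurs at most once.

Put $\widehat A=\prod_m\bar A_m$. Setting $t=1$ embeds each homogeneous part of $\bar A((t))\{1,s\}$ in $\widehat A\{1,s\}$. The \emph{leading term} of an element of $\widehat A$ is its nonzero term of lowest degree.

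\subsection{Expansions}

Consider the $\T$-spectra
\[
 M_j=(H\wedge C\theta_j)\wedge H.
\]
The map $\theta_j$ has underlying degree $p$. So the Borel spectrum underlying $M_j$ is canonically $H\F_p\wedge H\Z$, with trivial action. Put $a=a_{\lambda_0}=tu_{\lambda_0}$. All degrees $U$ below are integral combinations of $1$ and the $\lambda_k$.

\begin{definition}
The \emph{expansion} is the composite
\[
 \ex\colon\pi_U^\T M_j[a^{-1}]\longrightarrow
 \pi_U^\T F(E\T_+,M_j)[a^{-1}]\cong\bar A((t))_{\dim U}
 \xrightarrow{\ t=1\ }\widehat A.
\]
The isomorphism is given by the orientation classes.
\end{definition}

Multiplication by $a^{\pm1}$ does not change expansions. Let $\varphi\colon\T\to\T$ be the $p$th power map. Since $\varphi^*\theta_j=\theta_{j+1}$, inflation gives a map $\varphi^*\colon\pi_U^\T M_j\to\pi^\T_{\varphi^*U}M_{j+1}$.

\begin{lemma}\label{lem:lift}
\leavevmode
\begin{enumerate}
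\item Let $x\in\pi_U^\T M_j[a^{-1}]$. If the leading term of $\ex(x)$ has degree $\dim U$, then $x$ lifts to a class in $\pi_U^\T M_j$ whose underlying class is this leading term.
\item For $x\in\pi_U^\T M_j$, the expansion of $\varphi^*x$ is the underlying class of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Tate square expresses $M_j$ as the pullback of
\[
 M_j[a^{-1}]\longrightarrow F(E\T_+,M_j)[a^{-1}]\longleftarrow F(E\T_+,M_j).
\]
The last spectrum has homotopy $\bar A[[t]]$, and the underlying class is obtained by setting $t=0$. This proves (i). Inflation preserves orientation classes and constants, and sends $t$ to $pt=0$. This proves (ii).
\end{proof}

\subsection{Transfers}

For $0\le i\le\infty$, define elements of $\widehat A$ by
\[
 g_i=1+\xi_1+\dots+\xi_i,\qquad h_i=\bar\tau_1+\dots+\bar\tau_i,\qquad
 y=g_\infty^{-1},\qquad e=yh_\infty.
\]
Give $y$ weight $2$ and $e$ weight $1$. The weights of $\xi_i$ and $\bar\tau_i$ are their degrees. An \emph{odd monomial} is the product of exactly one of $e,\bar\tau_1,\bar\tau_2,\dots$ with a monomial in $y,\xi_1,\xi_2,\dots$.

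\begin{definition}
For odd $d$, let $L^d\subset\widehat A$ be spanned by the odd monomials of weight at most $d$. Let $L_0^d$ be spanned by $L^{d-2}$ and by the odd monomials of weight $d$ which contain $y$ and do not contain $e$.
\end{definition}

These series are realized by transfers from $C_p$.

\begin{proposition}\label{prop:transfer}
Suppose that $d=d_1(U)$ is odd. The image of $\ex\colon\pi_U^\T M_j[a^{-1}]\to\widehat A$ contains $L^d$ if $j=0$, and contains $L_0^d$ if $j\ge1$.
\end{proposition}
\begin{proof}
Consider the transfer
\[
 \pi_{d-1}\Phi^1M_j\cong\pi^{C_p}_{U-1}M_j[a^{-1}]
 \longrightarrow\pi_U^\T M_j[a^{-1}].
\]
In Borel cohomology it is integration along the fiber of $BC_p\to B\T$. So, up to a unit, it induces on Tate homotopy the map
\[
 \partial\colon\widehat A\{1,s\}\to\widehat A,\qquad\partial(x'+sx'')=x''.
\]

Let $\mathcal B_m\subset\widehat A\{1,s\}$ be the image of $\pi_m\Phi^1(H_p\wedge H)$. Then $\mathcal B_m\mathcal B_{m'}\subset\mathcal B_{m+m'}$, and the constants give $\bar A_m\subset\mathcal B_m$. By Lemma~\ref{lem:geometric}, the classes $1/t$, $s/t$ and $1/t'$ give
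\[
 1\in\mathcal B_2,\qquad s\in\mathcal B_1,\qquad y\in\mathcal B_2.
\]
The class $\tau_0s'/t'$ comes from $\Phi^1(H_p\wedge H_p)$, and $\beta_R$ factors through $H_p\wedge H$. Hence $\mathcal B_1$ also contains
\[
 \tilde e=\beta_R(\tau_0s'/t')=s'/t'-\tau_0=e+ys.
\]
Note that $\beta_L\tilde e=1$ and $\beta_Ly=0$.

For an odd monomial $\mu$ of weight at most $w$, with $w$ odd, let $\tilde\mu\in\mathcal B_w$ be obtained by replacing $e$ with $\tilde e$. Then $\partial(s\tilde\mu)=\mu$, and $\beta_L\tilde\mu$ does not involve $s$.

Let $j\ge1$. The restriction of $\theta_j$ to $C_p$ is the degree $p$ map, so $M_j$ restricts to $H_p\wedge H$. Thus all elements of $\partial\mathcal B_{d-1}$ are expansions. If $\mu$ has weight at most $d-2$, these include $\partial(s\tilde\mu)=\mu$. If in addition $\mu$ does not contain $e$, they include $\partial(\tilde e\mu)=y\mu$. These elements span $L_0^d$.

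Let $j=0$. Then $\Phi^1C\theta_0\simeq S^0\vee S^{-1}$, so $\pi_{-1}\Phi^1(H\wedge C\theta_0)\ne0$. By Proposition~\ref{prop:criterion}(i), this group contains a class with image $s$. Let $\mu$ have weight at most $d$. Since $\beta_L$ factors through $H\wedge H$, the element $\beta_L(s\tilde\mu)$ comes from $\pi_d\Phi^1(H\wedge H)$. The product of these two classes lies in $\pi_{d-1}\Phi^1M_0$. Its transfer has expansion
\[
 \partial\bigl(s\,\beta_L(s\tilde\mu)\bigr)
 =\partial(s\tilde\mu-s^2\beta_L\tilde\mu)=\mu.\qedhere
\]
\end{proof}

\subsection{Four families of series}

We need series of low weight whose leading terms have high degree. For $i\ge1$, put
\begin{align*}
 \Xi_i&=1-yg_{i-1},& N_i&=g_i-y^{p-1}g_{i-1}^p,\\
 T_i&=eg_{i-1}-h_{i-1},& S_i&=T_i\Xi_i^{p-1}-T_{i+1}+eN_i.
\end{align*}

\begin{lemma}\label{lem:series}
Let $i,r\ge1$.
\begin{enumerate}
\item Let $r=b+pc$ with $0<b<p$. Then $T_i\Xi_i^{b-1}N_i^c$ has leading term $\bar\tau_i\xi_i^{r-1}$. It lies in $L^d$ for $d=2(rp^{i-1}-c)-1$.
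\item The series $S_iN_i^{r-1}$ has leading term $\bar\tau_i\xi_i^{pr-1}$. Moreover,
\[
 S_iN_i^{r-1}-\bar\tau_i\xi_i^{r-1}\in L_0^d\qquad\text{for }d=2r(p^i-1)+1.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have
\[
 \Xi_i=y(g_\infty-g_{i-1}),\qquad yN_i=\Xi_i^p-\Xi_{i+1},\qquad
 T_i=(h_\infty-h_{i-1})-h_\infty\Xi_i.
\]
So the leading terms of $\Xi_i$, $N_i$, $T_i$ are $\xi_i$, $\xi_i^p$, $\bar\tau_i$. The leading terms of $T_{i+1}$ and $eN_i$ have degree $2p^{i+1}-1$, while $\bar\tau_i\xi_i^{p-1}$ has degree $2p^{i+1}-2p+1$. So the leading term of $S_i$ is $\bar\tau_i\xi_i^{p-1}$. This gives the leading terms in (i) and (ii).

By their definitions, $\Xi_i$, $N_i$, $T_i$ have weights at most $2p^{i-1}$, $2p^i-2$, $2p^{i-1}-1$. Adding weights proves (i).

For (ii), expand the definition of $S_i$:
\[
 S_i-\bar\tau_i=h_{i-1}(1-\Xi_i^{p-1})
 +eg_{i-1}\bigl(\Xi_i^{p-1}-(yg_{i-1})^{p-1}\bigr).
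\]
The first summand has weight at most $2p^i-1$, and all its monomials contain $y$ but not $e$. In the last bracket the terms $(yg_{i-1})^{p-1}$ cancel modulo $p$. So the second summand has weight at most $2p^i-2p^{i-1}-1$. Hence $S_i-\bar\tau_i\in L_0^{2p^i-1}$. Also, every monomial of $N_i-\xi_i$ contains $y$ or has weight less than $2p^i-2$. Therefore both summands of
\[
 (S_i-\bar\tau_i)N_i^{r-1}+\bar\tau_i(N_i^{r-1}-\xi_i^{r-1})
\]
lie in $L_0^d$.
\end{proof}

\section{The splitting for cyclic groups}\label{sec:cyclic}

In this section, we construct the generators and prove Theorem~\ref{thm:cyclic}.

\subsection{Generators}

Since $d_k(\lambda_j)$ is $2$ for $k\le j$ and $0$ otherwise, we have
\begin{equation}\label{eq:dims}
 d_k(V_{i,r})=2\lfloor rp^i/p^k\rfloor-2\lfloor r/p^k\rfloor.
\end{equation}
Put $U_{i,r}=V_{i,r}+\lambda_{v(r)}-\lambda_{v(r)+1}+1$. Its dimension is $2r(p^i-1)+1$, which is the degree of $\bar\tau_i\xi_i^{r-1}$.

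\begin{proposition}\label{prop:generators}
For $i,r\ge1$, there is a class $x_{i,r}\in\pi^\T_{U_{i,r}}M_{v(r)}$ with underlying class $\bar\tau_i\xi_i^{r-1}$.
\end{proposition}
\begin{proof}
We use induction on $v(r)$. If $p\nmid r$, then $d_1(U_{i,r})=2(rp^{i-1}-\lfloor r/p\rfloor)-1$. By Proposition~\ref{prop:transfer}, the series of Lemma~\ref{lem:series}(i) is the expansion of a class of degree $U_{i,r}$ in $M_0[a^{-1}]$. Lemma~\ref{lem:lift}(i) gives $x_{i,r}$.

Suppose that $x_{i,r}$ is constructed. We have
\[
 U_{i,pr}=\varphi^*U_{i,r}+m\lambda_0,\qquad m=(p-1)r(p^i-1),
\]
and $d_1(U_{i,pr})=2r(p^i-1)+1$. By Lemma~\ref{lem:lift}(ii), the class $a^{-m}\varphi^*x_{i,r}$ of degree $U_{i,pr}$ has expansion $\bar\tau_i\xi_i^{r-1}$. By Lemma~\ref{lem:series}(ii) and Proposition~\ref{prop:transfer}, we can add a class of the same degree so that the expansion becomes $S_iN_i^{r-1}$. Its leading term is $\bar\tau_i\xi_i^{pr-1}$. Lemma~\ref{lem:lift}(i) gives $x_{i,pr}$.
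\end{proof}

The dual of $C\theta_j$ is $\Sigma^{\lambda_{j+1}-\lambda_j-1}C\theta_j$. So $x_{i,r}$ corresponds to a $\T$-map
\[
 S^{V_{i,r}}\wedge C\theta_{v(r)}\longrightarrow H\wedge H.
\]
Its $H$-linear extension induces a map from the underlying mod $p$ homology of the source to $\bar A$. This map sends the top class to $\pm\bar\tau_i\xi_i^{r-1}$. It commutes with the Bockstein, so it sends the bottom class to $\pm\xi_i^r$.

Put $X_p=\bigvee_RX_{p,R}$. Multiplying these maps in the ring $H\wedge H$ gives an $H$-module map
\[
 f_p\colon H\wedge X_p\longrightarrow H\wedge H.
\]
Up to signs, it takes the evident basis of $H_*(X_p;\F_p)$ to the monomial basis of $\bar A$. Both underlying spectra are of finite type. Hence $f_p$ is an underlying $p$-local equivalence.

\subsection{Counting fixed points}

We now check the second hypothesis of Proposition~\ref{prop:criterion}(ii).

\begin{lemma}\label{lem:count}
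For $k\ge1$, we have $P(\Phi^kX_p)=P(\Phi^kH)$.
\end{lemma}
\begin{proof}
The spectrum $\Phi^kC\theta_j$ is the Moore spectrum $S/p$ for $k\le j$. It is $S^0\vee S^{-1}$ for $k=j+1$, and zero for $k>j+1$. Fix $i$, and put $w=z^{2p^{i-1}}$ and $q=z^{2p^i-2}$. By \eqref{eq:dims}, the series of $\Phi^k(S^{V_{i,r}}\wedge C\theta_{v(r)})$ is
\[
 \begin{cases}
 (1+z)q^c,&r=p^kc,\quad c\ge1,\\
 (1+z^{-1})w^bq^c,&r=p^{k-1}(b+pc),\quad 0<b<p,\ c\ge0,\\
 0,&\text{otherwise}.
 \end{cases}
\]
Sum over $r$ and add $1$. Since $zq=z^{-1}w^p$, the result is
\[
 \frac{(1+z^{-1}w)(1+w+\dots+w^{p-1})}{1-q}
 =\frac{1+z^{2p^{i-1}-1}}{1-z^{2p^i-2}}\cdot\frac{1-z^{2p^i}}{1-z^{2p^{i-1}}}.
\]
The product over $i\ge1$ is $P(H\F_p)/(1-z^2)$. This equals $P(\Phi^kH)$ by Lemma~\ref{lem:geometric}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:count}, $f_p$ is a $p$-local equivalence for every $C_{p^n}$. By Lemma~\ref{lem:sylow}, the same holds for $G$.

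If $K\subset O(2)$ has order prime to $p$, then $\Phi^K\theta_j$ has degree $\pm1$ or $p$. By Lemma~\ref{lem:sylow}, $H\wedge C\theta_j$ vanishes after localization at any prime other than $p$. So the map
\[
 H\vee\bigvee_p\bigvee_{R\ne0}H\wedge X_{p,R}\longrightarrow H\wedge H
\]
agrees $p$-locally with $f_p$, for each $p$. It is therefore an equivalence. Finally, the constants $1$ and $\tau_0$ give $H_p\wedge H_p\simeq(H_p\wedge H)\wedge(S^0\vee S^1)$. This proves \eqref{eq:modp}.
\end{proof}

\subsection{Wedge decomposition}

Modulo $p$, the summands split further.

\begin{corollary}\label{cor:wedge}
Let $G=C_{p^n}$, $R\ne0$, $j=j(R)$ and $K=C_{p^{j+1}}\subset\T$. Suppose that $R$ has $b$ nonzero entries, of which $c$ have valuation $j$.
\begin{enumerate}
\item For odd $p$,
\[
 H_p\wedge X_{p,R}\simeq H_p\wedge S^{V_R}\wedge C\theta_j\wedge
 (S^0\vee S^1)^{\wedge(b-c)}\wedge(S^0\vee S^{1+\lambda_j-\lambda_{j+1}})^{\wedge(c-1)}.
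\]
\item For $p=2$, with $m=\dim V_R/|K|$,
\[
 H_2\wedge X_{2,R}\simeq H_2\wedge(\T_+\wedge_KS^{m\rho_K})\wedge(S^0\vee S^1)^{\wedge(b-1)}.
\]
\item For $n\ge2$, the module $H_p\wedge H_p$ is not a wedge of modules $H_p\wedge S^V$.
\end{enumerate}
\end{corollary}
\begin{proof}
The unit sphere of $\lambda_j$ is $\T/C_{p^j}$. It follows that
\begin{equation}\label{eq:induced}
 C\theta_j\simeq\T_+\wedge_KZ,\qquad Z=\operatorname{fib}\bigl((K/C_{p^j})_+\to S^0\bigr).
\end{equation}
For $j'>j$, the restriction of $C\theta_{j'}$ to $K$ is $S/p$. By the projection formula, each such factor contributes $S^0\vee S^1$ after smashing with $H_p\wedge C\theta_j$.

Let $p$ be odd, and work $p$-locally. Compose the inclusion $C\theta_j\to C\theta_j\wedge C\theta_j$ with the projection to the symmetric square. The mod $p$ homology of each $\Phi^kC\theta_j$ is zero, or has one class in degree $0$ and one in odd degree. So the composite is an equivalence on all geometric fixed points. Hence the inclusion splits, with cofiber $\Sigma^{1+\lambda_j-\lambda_{j+1}}C\theta_j$. This proves (i).

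Let $p=2$. Then $Z=S^{\sigma-1}$, with $\sigma$ the sign representation of $K$. The restriction of $C\theta_j$ to $K$ is the cofiber of $1-\gamma$ on $Z$, where $\gamma$ generates $K$. This map vanishes after smashing with $H_2$, because $\pi_0^KH_2=\F_2$. Put $m_i=\dim V_{i,r_i}/|K|$. By \eqref{eq:dims}, $m_i\rho_K$ has the fixed-point dimensions of $V_{i,r_i}+\sigma-1$ if $v(r_i)=j$, and those of $V_{i,r_i}$ if $v(r_i)>j$. So each factor of $X_{2,R}$ restricts to $S^{m_i\rho_K}\wedge(S^0\vee S^1)$ after smashing with $H_2$. Apply \eqref{eq:induced} to one factor of valuation $j$. The projection formula gives (ii).

By (i) and (ii), $H_p\wedge H_p$ has a nonzero compact summand which is a suspension of $H_p\wedge C\theta_0$. Its $G$-geometric fixed points vanish for $n\ge2$. On the other hand, $H_p\wedge S^V$ has endomorphism ring $\F_p$. By the Krull--Schmidt theorem, a compact retract of a wedge of such modules is again such a wedge. This proves (iii).
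\end{proof}

\section{The splitting for dihedral groups}\label{sec:dihedral}

In this section, we prove Theorem~\ref{thm:dihedral}. At odd primes we average the generators of Section~\ref{sec:cyclic}. At the prime $2$ we use norms.

\begin{proof}[Proof of Theorem~\ref{thm:dihedral} away from $2$]
Let $p$ be odd, and suppose that $G_0=G\cap\T$ has index $2$ in $G$. The degree $U_{i,r}$ contains $r(p^i-1)$ rotation planes, counted with sign. This number is even, so $G$ acts trivially on the underlying group $\pi^e_{U_{i,r}}M_{v(r)}$. Hence the $G$-equivariant class
\[
 \tfrac{p+1}2\tr_{G_0}^G\res^\T_{G_0}x_{i,r}
\]
has the same underlying class as $x_{i,r}$. The Sylow $p$-subgroup of $G$ lies in $\T$. So the proof of Theorem~\ref{thm:cyclic} applies to these classes.
\end{proof}

Now let $p=2$. By \cite[Section~6]{HK}, for each $i\ge0$ there is a $\langle\kappa\rangle$-equivariant class in $H_2\wedge H_2$ of degree $2^i+(2^i-1)\sigma$, and the underlying classes $x_0,x_1,\dots$ are polynomial generators of $A$. The norm of the $i$th class to $D_r$ has degree $W_{i,r}$. It is adjoint to an $O(2)$-map
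\[
 Y_{i,r}\longrightarrow H_2\wedge H_2.
\]
Multiplying these maps and the constant class $\tau_0$ gives
\[
 f\colon H_2\wedge Y\longrightarrow H_2\wedge H_2,\qquad
 Y=(S^0\vee S^1)\wedge\bigvee_RY_R.
\]

\begin{lemma}\label{lem:dihedral-underlying}
The map $f$ is an underlying equivalence.
\end{lemma}
\begin{proof}
Put $d=2^{i+1}-1$. As a $\T$-space, $Y_{i,r}=\T_+\wedge_{C_{2r}}(S^d)^{\wedge2r}$, and the norm class restricts to $N_e^{C_{2r}}(x_i)$. So the underlying map factors through the $2r$th extended power of $x_i$. The bottom homology class maps to $x_i^{2r}$.

Under the Thom isomorphism, the top class corresponds to a $2r$-cycle in $H_1(\Sigma_{2r};\F_2)$. A $2r$-cycle is odd, so it is homologous to a transposition. Hence the top class maps to $x_i^{2r-2}Q_1x_i$, where $Q_1$ is the Dyer--Lashof operation.

Steinberger showed that $Q_1$ takes each conjugate Milnor generator to the next one \cite[Chapter~III, Theorem~2.2]{BMMS}. By the Cartan formula, $Q_1x_i-x_{i+1}$ is decomposable, hence a polynomial in $x_0,\dots,x_i$. Therefore the products
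\[
 x_0^\epsilon\prod_{i\ge0}x_i^{2a_i}(Q_1x_i)^{\epsilon_i},\qquad
 a_i\ge0,\quad\epsilon,\epsilon_i\in\{0,1\},
\]
form a basis of $A$. They are the images of a basis of $H_*(Y;\F_2)$.
\end{proof}

It remains to count fixed points.

\begin{lemma}\label{lem:dihedral-count}
For every finite $2$-group $e\ne K\subset O(2)$, we have $P(\Phi^KY)=P(\Phi^KH_2)$.
\end{lemma}
\begin{proof}
View $O(2)/D_r$ as the circle of regular $2r$-gons inscribed in the unit circle. Then $Y_{i,r}$ is a Thom space over it. The fiber at a polygon is a sum over its vertices, and each vertex contributes $2^i$ trivial lines and $2^i-1$ copies of its tangent line.

Let $K\cap\T=C_{2^k}$. Fixed polygons exist exactly when $m=2r/2^k$ is an integer. Put $w=z^{2^i}$ and $q=z^{2^{i+1}-1}$, so that $zq=w^2$.

If $K\subset\T$, every polygon is fixed, and $P(\Phi^KY_{i,r})=(1+z)q^m$. Every $m\ge1$ occurs once.

If $K\not\subset\T$, two polygons are fixed. Their quotients by $C_{2^k}$ are $m$-gons with a reflection. A fixed vertex of the $m$-gon contributes a factor $w$, and a pair of exchanged vertices contributes $q$. Thus
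\[
 P(\Phi^KY_{i,r})=\begin{cases}
 2wq^{(m-1)/2},&m\text{ odd},\\
 w^2q^{m/2-1}+q^{m/2},&m\text{ even}.
 \end{cases}
\]
For $k=0$ only even $m$ occur. For $k\ge1$ every $m\ge1$ occurs once.

Summing over $r$ gives
\[
 1+\sum_{r\ge1}P(\Phi^KY_{i,r})=\begin{cases}
 (1+w^2)/(1-q),&K\text{ cyclic},\\
 (1+w)^2/(1-q),&K\text{ not cyclic}.
 \end{cases}
\]
Take the product over $i\ge0$ and multiply by $1+z$. In the two cases we get
\[
 \frac{P(H\F_2)}{1-z}\qquad\text{and}\qquad\frac{(1+z)P(H\F_2)}{(1-z)^2}.
\]
These equal $P(\Phi^KH_2)$ by Lemma~\ref{lem:geometric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dihedral} at $2$]
By Lemmas~\ref{lem:dihedral-underlying} and \ref{lem:dihedral-count}, Proposition~\ref{prop:criterion} applies to a Sylow $2$-subgroup of $G$. Now use Lemma~\ref{lem:sylow}.
\end{proof}

\section{Products and operations}\label{sec:products}

In this section, we prove Theorem~\ref{thm:operations}. Fix $G=C_{p^n}$ with $n\ge1$, and put $Q_k=G/C_{p^k}$.

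\subsection{Arrays}

The coproduct takes values in the homotopy of $H_p^{\wedge3}$, so we treat all smash powers together. For $m\ge0$, put
\[
 M=H_p^{\wedge(m+1)},\qquad\mathbf B=H\F_p^{\wedge(m+1)},\qquad
 B=\pi_*\mathbf B=A^{\otimes m},\qquad\widehat B=\prod_lB_l.
\]
Let $s_l,t_l\in\pi_*\mathbf B^{tC_p}$ come from the $l$th factor, for $0\le l\le m$. Thus $s_0=s$ and $t_0=t$, and the others are given by iterating \eqref{eq:milnor}. After setting $t=1$, let $\mathcal G^d\subset\widehat B\{1,s\}$ be spanned by the elements
\[
 \alpha\prod_{l=0}^mt_l^{-a_l}(s_l/t_l)^{\epsilon_l},\qquad
 \alpha\in B,\quad a_l\ge0,\quad\epsilon_l\in\{0,1\},\quad
 |\alpha|+\sum_l(2a_l+\epsilon_l)=d.
\]
Put $\mathcal I^d=\partial\mathcal G^{d-1}\subset\widehat B$. For $x\in\widehat B\{1,s\}$, write $[x]_d$ for its term of degree $d$, where $|s|=-1$.

\begin{definition}
Write $d_k=d_k(V)$. Let $\epsilon\in\{0,1\}$ be the parity of $d_n-d_0$. An \emph{array of degree $V$} is a tuple $(x_0,\dots,x_{n-1})$ in $\widehat B\{1,s\}$ with the following properties.
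\begin{enumerate}
\item All terms of $x_k$ have degrees in $\{d_k,d_k+2,d_k+4,\dots\}$.
\item $x_{k-1}-[x_k]_{d_k}\in\mathcal I^{d_k}+s\,\mathcal I^{d_k+1}$ for $0<k<n$.
\item $s^\epsilon x_{n-1}\in\mathcal G^{d_n}$.
\end{enumerate}
Arrays are multiplied entrywise. Here $s^2=1$ in the last entry if $p=2$, and $s^2=0$ in all other cases.
\end{definition}

\begin{theorem}\label{thm:arrays}
There is a surjective ring map from $\pi_\star^GM$ to the ring of arrays. Its kernel has square zero. The kernel vanishes in degree $V$ if $d_0\le d_1\le\dots\le d_n$, and in particular in the positive cone.
\end{theorem}
\begin{proof}
We use the Tate compression diagram of \cite[Section~4]{Zhang}; compare \cite{AMGR}. It expresses a commutative $H$-algebra $M$ as the limit of a diagram of rings
\[
 M^{h_0}\to M^{t_0}\leftarrow M^{h_1}\to\dots\to M^{t_{n-1}}\leftarrow M^{\Phi_n}.
\]
The $G$-fixed points of $M^{h_k}$, $M^{t_k}$, $M^{\Phi_n}$ are $(\Phi^kM)^{hQ_k}$, $(\Phi^kM)^{tQ_k}$, $\Phi^nM$. The leftward maps are induced by $\Phi^kM\to(\Phi^{k-1}M)^{tC_p}$. Let $\Delta_V$ be the difference of the rightward and leftward maps on $\pi_V^G$. There are exact sequences
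\[
 0\to\coker\Delta_{V+1}\to\pi_V^GM\to\ker\Delta_V\to0,
\]
and the left terms form a square-zero ideal.

In the terms with index $k$, we identify degree $V$ with the integer degree $d_k$. For $k<n$ we use the units $a_{\lambda_j}$ with $j<k$, $u_{\lambda_j}$ with $j\ge k$, and $u_\sigma$. For $k=n$ we use Euler classes. In $H^*(Q_k;\F_p)$, let $t$ be the Euler class of $\lambda_k$, and let $s$ be inflated from $Q_{n-1}$. Consecutive identifications differ by powers of $t$. At the last step they may also differ by $s=a_\sigma/u_\sigma$.

Let $k\ge1$. By the proof of Lemma~\ref{lem:geometric}, inflation identifies $\Phi^kH_p$ with $\Phi^1H_p$, compatibly with the residual circle action. This action takes $st^{-l}$ to a unit multiple of $t^{-l}$, as it is the transfer followed by restriction. Hence, as Borel spectra,
\[
 \Phi^kH_p\simeq H\F_p\vee\bigvee_{l\ge1}\T_+\wedge\Sigma^{2l-1}H\F_p,
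 \qquad \Phi^kM\simeq\mathbf B\vee(\T_+\wedge J)
\]
for some $H\F_p$-module $J$. Here $\mathbf B$ consists of the constants. The second summand has trivial Tate construction. So $\pi_*^GM^{t_k}=B((t))\{1,s\}$ for all $0\le k<n$.

Inflation now identifies $\Phi^kM\to(\Phi^{k-1}M)^{tC_p}$ with $\Phi^1M\to\mathbf B^{tC_p}$. On $\pi_d$, this map has image $\mathcal G^d$ by Lemma~\ref{lem:geometric}(ii). It is injective by \eqref{eq:modp} and Proposition~\ref{prop:criterion}(i). The group $\pi_d(\T_+\wedge J)^{h\T}$ consists of the transfers and injects into $\pi_d\Phi^kM$. It therefore maps isomorphically to $\mathcal I^d$. For $0<k<n$, we obtain
\[
 \pi_d^GM^{h_k}=(B[[t]]\{1,s\})_d\oplus(\mathcal I^d+s\,\mathcal I^{d+1}).
\]
A pair $(x,x')$ maps to $x$ in $M^{t_k}$. It maps to $[x]_d+x'$ in $M^{t_{k-1}}$, because inflation from $Q_k$ to $Q_{k-1}$ kills $t$ and preserves $s$. Also $\pi_*^GM^{h_0}=B[[t]]\{1,s\}$. So $\ker\Delta_V$ embeds in $\prod_k\pi_V^GM^{t_k}$, and its image is the set of arrays.

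Finally, suppose that $d_0\le\dots\le d_n$. By the formulas above, each term of degree less than $d_k$ in $M^{t_k}$ comes from the next vertex, without affecting $M^{t_{k+1}}$. The terms of degree at least $d_k$ come from $M^{h_k}$, and only $M^{t_{k-1}}$ is affected. Descending induction on $k$ shows that $\Delta_V$ is surjective. The same applies to $V+1$.
\end{proof}

In this language the structure maps are Milnor's.

\begin{proposition}\label{prop:structure}
The coproduct $\pi_\star^G(H_p^{\wedge2})\to\pi_\star^G(H_p^{\wedge3})$ acts on each entry of an array by the coproduct of $A$, fixing $s$. For $x\in\pi_V^GH_p$ with $\epsilon=0$ and entries $x_k=x_k'+sx_k''$, the right unit has entries
\[
 \eta_R(x)_k=y^{\lceil d_{k+1}/2\rceil}(x'_k+s'x''_k),\qquad
 s'=\begin{cases}s,&k<n-1,\\ s+\sum_{i\ge0}\tau_i,&k=n-1.\end{cases}
\]
For $p=2$, the case $\epsilon=1$ follows by multiplying with $u_\sigma$, since
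\[
 \eta_R(u_\sigma)_k=\Bigl(1+\sum_{i\ge0}\tau_is^{2^{i+1}-1}\Bigr)^{-1}.
\]
\end{proposition}
\begin{proof}
The $k$th entry lies in the $Q_k$-Tate cohomology of $\mathbf B$, naturally for the insertion of units. The coproduct is left linear, so it preserves orientation classes. This gives the first statement.

The right unit fixes the classes $a_V$ and is Milnor's coaction on Borel cohomology. So it multiplies $t$ by $y^{-1}$ and $u_{\lambda_k}=a_{\lambda_k}/t$ by $y$. For $j>k$ it fixes $u_{\lambda_j}$, because $\lambda_j$ has Euler class zero modulo $p$. It takes $s$ to $s'$, because the Bockstein of $s$ is zero for $k<n-1$. In the $k$th entry of $x$, the exponent of $t$ is $-\lceil d_k/2\rceil$, and the exponent of $u_{\lambda_k}$ is $(d_{k+1}-d_k)/2$. This gives the formula for $\eta_R(x)$. The formula for $u_\sigma$ is inflated from $C_2$, where $u_\sigma=a_\sigma/s$.
\end{proof}

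\subsection{Reduced powers}

Let $p$ be odd. We need one consequence of the case $m=0$.

\begin{lemma}\label{lem:lex}
Let $\dim U=0$. Then $\pi_U^GH_p$ contains a class with nonzero underlying class if and only if $(d_1(U),\dots,d_n(U))\ge0$ in the lexicographic order.
\end{lemma}
\begin{proof}
All $d_k$ are even, the entries $x_k$ lie in $\F_p$, and $x_0$ is the underlying class. For even $d$, the group $\mathcal G^d$ is nonzero exactly when $d\ge0$, and $\mathcal I^d$ is nonzero exactly when $d>0$. If all $d_k$ vanish, take the unit. Otherwise let $d_k$ be the first nonzero one. Then every array has $x_0=\dots=x_{k-1}$. If $d_k<0$, these entries vanish. If $d_k>0$, take them equal to $1$ and the remaining entries equal to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operations}]
Part (i) is Theorem~\ref{thm:arrays} and Proposition~\ref{prop:structure}. For (ii), put $j=j(R)$. We may assume $\dim V=\dim V_R$.

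An operation of degree $V$ is a module map $H_p\wedge H_p\to\Sigma^VH_p$. Its underlying operation is $P^R$ when the induced functional on $A$ is dual to $\xi^R$. By Theorem~\ref{thm:cyclic} and Corollary~\ref{cor:wedge}(i), such an operation exists exactly when there is a map
\begin{equation}\label{eq:block}
 S^{V_R}\wedge C\theta_j\longrightarrow\Sigma^VH_p
\end{equation}
which is nonzero on the underlying bottom cell. Equivalently, there is a class $x\in\pi^G_{V_R-V}H_p$ with nonzero underlying class and $\theta_jx=0$.

If $j\ge n$, then $\theta_j=p$ and $V_R=V'_R$ on $G$. The result follows from Lemma~\ref{lem:lex}. So let $j<n$, and put $K=C_{p^{j+1}}$.

Suppose that $x$ exists. By Lemma~\ref{lem:lex}, the sequence $(d_1,\dots,d_{j+1})(V_R-V)$ is lexicographically nonnegative. If it were zero, then $x$ would restrict to a unit on $K$. But $\theta_j$ restricts to the orbit map $S^{\lambda_j}\to S^{\lambda_j}/K=S^2$, which generates
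\[
 \pi^K_{\lambda_j-2}H_p=\widetilde H^2(S^{\lambda_j}/K;\F_p).
\]
This contradicts $\theta_jx=0$. So the sequence is positive, and its entries are even. Replacing $V_R$ by $V'_R$ lowers only its last entry, by $2$. This gives the stated inequality.

Conversely, assume the inequality. By \eqref{eq:induced}, we have $C\theta_j\wedge S^{\lambda_k-2}\simeq C\theta_j$ for $k>j$. So the existence of \eqref{eq:block} does not depend on $d_k(V)$ for $k>j+1$, and we may take these equal to $d_k(V'_R)$. Lemma~\ref{lem:lex} gives classes
\[
 x'\in\pi^G_{V'_R-V}H_p,\qquad u\in\pi^G_{\lambda_{j+1}-\lambda_j}H_p,
\]
both with nonzero underlying class. The product $\theta_ju$ lies in $\pi_0^GH_p=\F_p$ and has underlying class zero, so it vanishes. Take $x=ux'$.
\end{proof}

\end{document}
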